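\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fam}{\mathfrak F}
\newcommand{\sm}{\mathcal S}
\newcommand*{\prob}[2][u]{\mathbb P_{#1}(#2)}

\title{Counting Peierls contours in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of Peierls contours of size $n$ through a given edge of $\Z^d$ grows like
$((2e+o(1))d^2)^{n/2d}$, and the number of minimal edge cutsets like $((2e+o(1))d)^{n/2d}$, where $o(1)$ refers to $d\to\infty$.
This closes the gap in the exponent left by Lebowitz and Mazel and by Balister and Bollob\'as, and also identifies the constant.
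The proof counts contours through the probability that they occur in an auxiliary Ising model.

We also prove that the low-temperature expansion of the Ising model converges for $\beta>(\log d+8)/4d$, and that the partition
functions have complex zeros if $8$ is replaced by $-\log3$. Finally, we show that the minority spins stop percolating at
$\beta=(\log(2d)+o(1))/4d$.
\end{abstract}

\section{Introduction}
Ever since Peierls \cite{Peierls} proved that the Ising model has a phase transition, much of what is known about lattice systems at low
temperature has rested on counting the surfaces that separate the phases. A \textit{contour} is the boundary of a finite union of unit
lattice cubes in $\mathbb R^d$ whose $(d-1)$-dimensional faces are connected to each other through $(d-2)$-dimensional faces. It is
\textit{primitive} if it contains no smaller contour. Primitive contours are dual to the finite minimal edge cutsets of $\Z^d$.
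Write $c_n$ and $a_n$ for the numbers of contours and of primitive contours that have $n$ faces, one of which is prescribed, and set
\[\gamma_d=\limsup_{n\to\infty}c_n^{1/n}\,,\qquad\mu_d=\limsup_{n\to\infty}a_n^{1/n}\,.\]

Lebowitz and Mazel \cite{LM} found that these growth rates tend to $1$ in high dimensions. They placed the number of contours between
$(cd)^{n/2d}$ and $(Cd)^{64n/d}$, where $c$ and $C$ denote positive absolute constants. Balister and Bollob\'as \cite{BB} narrowed the range
to $(cd)^{n/d}$ and $(Cd)^{2n/d}$, so that
\[cd^2\leq\gamma_d^{2d}\leq Cd^4\,.\]
For primitive contours, chains of cubes give $\mu_d^{2d}\geq cd$, and we know of no earlier upper bound better than $Cd^2$. To our knowledge
the correct power of $d$ has remained open in both cases. By contrast, Feldheim and Spinka \cite{FS} showed that the much smaller class
of odd cutsets grows like $(2+o(1))^{n/2d}$.

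In Section \ref{count} we determine both powers, together with the constants in front of them.
\begin{thm}\label{growth}As $d\to\infty$,
\[\gamma_d^{2d}=(2e+o(1))d^2\qquad\text{and}\qquad\mu_d^{2d}=(2e+o(1))d\,.\]
Moreover, for each $\varepsilon>0$ and all large $d$, the bounds $c_n\leq2((2e+\varepsilon)d^2)^{n/2d}$ and
$a_n\leq2((2e+\varepsilon)d)^{n/2d}$ hold for every $n$.\end{thm}

Lebowitz and Mazel were motivated by the low-temperature expansion of the Ising model, which is the expansion of the free energy in powers
of $u=e^{-2\beta}$. They proved that it converges for $\beta\geq C(\log d)/d$. The bound on $\gamma_d$ in \cite{BB} makes the sum over
contours converge for $\beta\geq(1+o(1))(\log d)/d$. In Section \ref{expansion} we reduce the constant to $1/4$, and show that this is optimal
for any expansion which keeps the partition functions away from zero. The partition function of a finite set $\Lambda\subset\Z^d$ with plus
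boundary conditions is the polynomial
\[Z_\Lambda(u)=\sum_{A\subseteq\Lambda}u^{\abs{\partial A}}\,,\]
where $\partial A$ is the set of edges with exactly one end in $A$.
\begin{thm}\label{zeros}Let $d$ be sufficiently large. If $\Lambda$ is finite and has connected complement, then $Z_\Lambda$ has no complex
zero with $\abs u^{2d}\leq e^{-8}/d$. In particular, the low-temperature expansion converges whenever
\[\beta>\frac{\log d+8}{4d}\,.\]
On the other hand, for $\Lambda=\{1,2,3,4\}^d$ there is a zero with $\abs u^{2d}\leq3/d$.\end{thm}

The critical inverse temperature is of order $1/d$, so contour arguments break down well inside the ordered phase. A reason for this
was given by Aizenman, Bricmont and Lebowitz \cite{ABL}. By a comparison with independent site percolation, they showed that in high dimensions
the minus spins can percolate in the plus phase. In Section \ref{minority} we prove that this comparison gives the true threshold.
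\begin{thm}\label{spins}Fix $\varepsilon>0$ and let $d$ be sufficiently large. The plus state of the Ising model on $\Z^d$ almost surely has an
infinite cluster of minus spins if $0<\beta\leq(\log(2d)-\varepsilon)/4d$, and almost surely has none if
$\beta\geq(\log(2d)+\varepsilon)/4d$.\end{thm}
\noindent
The first half is essentially contained in \cite{ABL}; our contribution is the second.

Our starting point is the argument by which Haslegrave and Panagiotis \cite{HP} bound site percolation thresholds of plane graphs. Instead of
enumerating interfaces, they observe that few can occur in any one configuration, which controls their total weight at a reference parameter.
A geometric bound on the ratio of the two sizes that determine this weight then transfers the estimate to other parameters. Counting by means of
percolation probabilities goes back at least to Kesten \cite{KestenBook}, and was developed for interfaces by Georgakopoulos and Panagiotis
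\cite{GP}. Easo, Severo and Tassion \cite{EST} combined it with positive association to bound the number of minimal cutsets in general graphs.
Here the reference measure is the Ising model itself, at a temperature at which the Peierls sum may diverge, and the ratio to be bounded is the
number of spins needed to recognise a contour divided by its size.

\section{Definitions and main technique}
Throughout, $d$ is assumed to be sufficiently large, and $o(1)$ refers to $d\to\infty$. We set
\[s=\lceil d/\log^2d\rceil\,,\]
so that $d^{s/d}=1+o(1)$. A \textit{box} is a product of finite intervals of integers, and $\oplus$ denotes symmetric difference.

We work with edges of $\Z^d$ rather than with their dual faces. A \textit{cut} is a set of the form $\partial A$ with $A$ finite. The set $A$ is
determined by the cut and is called its \textit{inside}, and $\partial(A\oplus B)=\partial A\oplus\partial B$. A \textit{square} is a $4$-cycle of $\Z^d$.
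The squares generate the cycle space and $\Z^d$ has one end, so a finite set of edges is a cut if and only if it contains an even number of
edges of each square.

Two edges are \textit{linked} if they lie on a common square, and the components of an edge set are taken with respect to this relation. By the
parity criterion, each component of a cut is a cut. A \textit{contour} is a cut with exactly one component. A nonempty cut is \textit{primitive} if
it contains no other nonempty cut; it is then a contour. If $A$ is finite and nonempty, and both $A$ and its complement are connected, then $\partial A$ is primitive.
Thus $c_n$ and $a_n$ count contours and primitive contours of $n$ edges which contain a fixed edge.

Suppose that a contour of size $n$ has the origin inside. It meets both halves of the first coordinate axis, and the first coordinates of the
midpoints of linked edges differ by at most $1$. It therefore contains one of the first $n$ edges of the positive half-axis. In particular,
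counting contours with the origin inside leads to the same growth rates.

For an edge set $\Gamma$, let $V(\Gamma)$ be the set of ends of its edges, and let $U(\Gamma)$ be the set of vertices of the squares containing one
of its edges. Then $\abs{V(\Gamma)}\leq2\abs\Gamma$ and $\abs{U(\Gamma)}\leq4d\abs\Gamma$. For a vertex set $R$, let $E(R)$ be the set of edges
with both ends in $R$. We shall use the isoperimetric inequality
\begin{equation}\abs{\partial A}\geq2d\abs A^{1-1/d}\,,\label{iso}\end{equation}
which is a standard consequence of \cite{LW}.

A \textit{configuration} is a function $\sigma:\Z^d\to\{-1,+1\}$, and $D(\sigma)$ is the set of edges whose ends have different spins.
Let $0<u<1$. For finite $\Lambda$, the measure $\mathbb P_{\Lambda,u}$ gives probability $u^{\abs{D(\sigma)}}/Z_\Lambda(u)$ to each configuration which
is plus outside $\Lambda$. The \textit{plus state} $\mathbb P_u$ is the weak limit of these measures as $\Lambda\uparrow\Z^d$. It is a Gibbs measure,
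and satisfies the FKG inequality: increasing events are positively correlated (see \cite{FV}). Write $\rho(u)$ for the probability under $\mathbb P_u$ that a
given spin is minus.

For a cut $\Gamma$, let $\sigma^\Gamma$ be the result of reversing all spins inside $\Gamma$, so that $D(\sigma^\Gamma)=D(\sigma)\oplus\Gamma$.
The following is the form that the argument of \cite{HP} takes in our setting.
\begin{thm}\label{main}Let $0<u,\kappa<1$ and let $\fam$ be a family of cuts. Suppose that an event $F_\Gamma$ is given for each $\Gamma\in\fam$,
and say that $\Gamma$ \emph{occurs} in $\tau$ if $\tau^\Gamma\in F_\Gamma$. Assume the following.
\begin{enumerate}[(i)]
\item\label{cost} For each $\Gamma\in\fam$ we have $\prob{F_\Gamma}\geq\kappa^{\abs\Gamma}$.
\item\label{unique} At most one member of $\fam$ occurs in any configuration.
\end{enumerate}
Then $\sum_{\Gamma\in\fam}(\kappa u)^{\abs\Gamma}\leq\prob{\text{some member of $\fam$ occurs}}$. If in addition each member of $\fam$ has at least
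$m$ edges, then $\sum_{\Gamma\in\fam}v^{\abs\Gamma}\leq\bigl(\frac v{\kappa u}\bigr)^m$ for all $0<v\leq\kappa u$.\end{thm}
\begin{proof}Condition on the spins which are not inside $\Gamma$. The remaining spins have a finite-volume Ising distribution, on which
$\sigma\mapsto\sigma^\Gamma$ acts as an involution multiplying each weight by at least $u^{\abs\Gamma}$. Hence
\[\prob{\Gamma\text{ occurs}}\geq u^{\abs\Gamma}\prob{F_\Gamma}\geq(\kappa u)^{\abs\Gamma}\,.\]
These events are disjoint by \eqref{unique}, so summing gives the first claim. The second follows because
$v^{\abs\Gamma}\leq\bigl(\frac v{\kappa u}\bigr)^m(\kappa u)^{\abs\Gamma}$.\end{proof}

To verify \eqref{cost} we must show that minus spins are rare, without counting contours. We use three known results.
\begin{enumerate}[(a)]
\item The plus state can be coupled with independent bond percolation of parameter $(1-u)/(1+u)$ so that every vertex in an infinite open cluster
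has spin plus. This follows from the Edwards--Sokal coupling and the comparison inequality for the random-cluster model
\cite[Chapters 3 and 4]{Grimmett}.
\item The critical probabilities for bond and for site percolation on $\Z^d$ are both $(1+o(1))/2d$ \cite{Kesten}.
\item In bond percolation on $\Z^k$ with $k\geq2$ and $p>p_{\mathrm c}$, the cluster of the origin is infinite with probability at least
$\frac{p-p_{\mathrm c}}{p(1-p_{\mathrm c})}$ \cite{DT}. In particular, it is finite with probability at most $p_{\mathrm c}/p$.
\end{enumerate}
Call a vertex \textit{crowded} if more than $s$ of its neighbours have spin minus.
\begin{lem}\label{noise}Suppose that $d^{-2}\leq u^{2d}\leq d^{-1/2}$. Then a given vertex is crowded with probability at most $2^{1-s/2}$, and
$\rho(u)\leq(1+o(1))u^{2d}$.\end{lem}
\begin{proof}Use the coupling in (a), whose parameter is at least $\tanh(\frac{\log d}{8d})$. Divide the coordinates into two halves, and each half into
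three groups, so that every group has at least $\lfloor d/6\rfloor$ members. By (b) and (c), the cluster of a vertex $y$ within the sublattice through
$y$ spanned by one group is finite with probability at most $25/\log d$.

Fix $x$, and let $y$ be a neighbour of $x$ which differs from it in a coordinate of the first half. Call $y$ \textit{bad} if its cluster is finite in each of the
three sublattices through $y$ given by the second half. These sublattices share no edges, so $y$ is bad with probability at most $q=(25/\log d)^3$.
Different choices of $y$ use disjoint sublattices, and so are bad independently. By the Chernoff bound, at least $s/2$ of them are bad with probability at most
\[\Bigl(\frac{e\cdot2dq}{s/2}\Bigr)^{s/2}\leq2^{-s/2}\,.\]
The same holds with the halves exchanged. Every minus neighbour of $x$ is bad, which proves the first claim.

Given that exactly $j\leq s$ neighbours of $x$ are minus, $x$ is minus with probability $u^{2d-j}/(u^{2d-j}+u^j)\leq u^{2d-2s}$. Thus
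$\rho(u)\leq u^{2d-2s}+2^{1-s/2}$, and the second claim follows since $u^{-2s}\leq d^{2s/d}=1+o(1)$.\end{proof}

\section{The number of contours}\label{count}
The aim of this section is to prove Theorem \ref{growth}. Call a contour \textit{smooth} if no vertex meets more than $2d-4s$ of its edges. We first
show that smooth contours are scarce, and then that every contour is assembled from smooth contours and single vertices in a way that is easy to count.

An isolated reversed spin cannot be mistaken for a part of a smooth contour. We can therefore recognise such a contour in the presence of noise, which
allows us to apply Theorem \ref{main} at a comparatively high temperature.
\begin{lem}\label{smooth}Let $f$ be an edge and let $v>0$ satisfy $v^{2d}\leq d^{-2/3}$. Then $\sum_\Pi v^{\abs\Pi}\leq d^{-10}$, where the sum is over
all smooth contours containing $f$.\end{lem}
\begin{proof}Take $u^{2d}=d^{-1/2}$. For a smooth contour $\Pi\ni f$, let $H$ be the set of vertices meeting more than $s$ edges of $\Pi$; then
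$\abs H\leq2\abs\Pi/s$. Let $F_\Pi$ be the event that every vertex of $H$ is plus and no vertex of $U(\Pi)$ is crowded. This is an intersection of
increasing events, so the FKG inequality and Lemma \ref{noise} give condition \eqref{cost} of Theorem \ref{main} with
\[\kappa=(1-2d^{-1/2})^{2/s}(1-2^{1-s/2})^{4d}\,.\]
Note that $\kappa^{2d}=1-o(1)$.

To check \eqref{unique}, let $\tau^*$ be obtained from a configuration $\tau$ by reversing simultaneously the spins of all vertices which meet at least
$2d-2s$ edges of $D(\tau)$. Suppose that $\Pi$ occurs in $\tau$, so that $\tau=\sigma^\Pi$ for some $\sigma\in F_\Pi$, and let $x\in U(\Pi)$.
If $\sigma(x)=+1$, then $x$ meets at most $s$ edges of $D(\sigma)$ and at most $2d-4s$ edges of $\Pi$, hence at most $2d-3s$ edges of $D(\tau)$.
If $\sigma(x)=-1$, then $x$ meets at least $2d-s$ edges of $D(\sigma)$ and, as $x\notin H$, at most $s$ edges of $\Pi$, hence at least $2d-2s$ edges of $D(\tau)$.

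It follows that $\tau^*(x)=\sigma(x)\tau(x)$ on $U(\Pi)$, and this equals $-1$ exactly when $x$ is inside $\Pi$. So $D(\tau^*)$ agrees with $\Pi$ on every
square containing an edge of $\Pi$. Therefore $\Pi$ is the component of $f$ in $D(\tau^*)$, and is determined by $\tau$.

Finally, each vertex inside a smooth contour has at least $4s$ neighbours inside it. By \eqref{iso}, the contour has at least $m=200d$ edges.
Theorem \ref{main} now bounds the sum by $(2d^{1/2}d^{-2/3})^{100}\leq d^{-10}$.\end{proof}

We treat primitive and general contours together, using the following notation for a vertex $x$ and a smooth contour $\Pi$.
\begin{itemize}
\item In the \textit{primitive case}, $\Delta=2d$, $N(x)$ is the set of neighbours of $x$, and $N(\Pi)=V(\Pi)$.
\item In the \textit{general case}, $\Delta=2d^2$, $N(x)$ is the set of other vertices lying on a square with $x$, and $N(\Pi)=U(\Pi)$.
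\end{itemize}
In both cases $\abs{N(x)}=\Delta$ and $\abs{N(\Pi)}\leq2\Delta\abs\Pi/d$. For a box $\Lambda$ and an edge $f$, let $\fam(\Lambda,f)$ be the set of primitive
contours, or of all contours, as appropriate, which contain $f$ and whose inside lies in $\Lambda$.
\begin{lem}\label{split}For each $\Gamma\in\fam(\Lambda,f)$ there are a set $T\subseteq\Lambda$ and a set $\sm$ of disjoint smooth contours such that
\begin{equation}\Gamma=\partial T\oplus\bigcup\sm\qquad\text{and}\qquad\abs\Gamma\geq(2d-8s)\abs T+\sum_{\Pi\in\sm}\abs\Pi\,,\label{parts}\end{equation}
and such that the graph on $T\cup\sm$ which joins $x\in T$ to $\nu\in T\cup\sm$ whenever $x\in N(\nu)$ is connected.\end{lem}
\begin{proof}Choose $T\subseteq\Lambda$ to minimise the cost $(2d-8s)\abs T+\abs{\Gamma\oplus\partial T}$, and let $\sm$ be the set of components of the cut
$\Gamma\oplus\partial T$. Comparing with $T=\varnothing$ gives \eqref{parts}.

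The inside of $\Gamma\oplus\partial T$ lies in $\Lambda$, so a vertex outside $\Lambda$ meets at most one of its edges. If some $x\in\Lambda$ met more than
$2d-4s$ of them, replacing $T$ by $T\oplus\{x\}$ would shrink this cut by more than $2d-8s$ and so reduce the cost. Hence the members of $\sm$ are smooth.

Suppose that the graph splits into nonempty parts $T_1\cup\sm_1$ and $T_2\cup\sm_2$ which are not joined to each other. Set
$\Gamma_i=\partial T_i\oplus\bigcup\sm_i$, so that $\Gamma=\Gamma_1\oplus\Gamma_2$. By the definition of $N$, the cuts $\Gamma_1$ and $\Gamma_2$ are disjoint,
and in the general case no square contains an edge of each. In either case one of them must be empty, say $\Gamma_1$. But then
$\Gamma\oplus\partial T_2=\bigcup\sm_2$, and $T_2$ has smaller cost than $T$, a contradiction.\end{proof}

The next estimate includes a weight $y$ on the ends of the edges, which will be needed only in Section \ref{minority}. Its proof uses an exploration
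of the kind introduced by Eden \cite{Eden}.
\begin{lem}\label{weighted}Fix $\varepsilon>0$ and let $d$ be large in terms of $\varepsilon$. Suppose that $a,\xi\in(0,1]$ and $b\in[0,1]$ satisfy
\[ae^\xi+\varepsilon\leq b+\xi\,,\]
with $b=0$ in the general case. Set $u=(a/\Delta)^{1/2d}$ and $y=(1+b/\Delta)^{-1}$. Then for every box $\Lambda$ and edge $f$,
\[\sum_{\Gamma\in\fam(\Lambda,f)}u^{\abs\Gamma}y^{\abs{V(\Gamma)\cap\Lambda}}\leq2\,.\]\end{lem}
\begin{proof}For each $\Gamma$ fix $T$ and $\sm$ as in Lemma \ref{split}, and explore them as follows. Start with a queue consisting of the ends of $f$ that lie
in $\Lambda$. At each step remove the first vertex $x$ from the queue and \textit{examine} it: record whether $x\in T$, and record all $\Pi\in\sm$ with
$x\in N(\Pi)$ that have not been found before. For each $\nu\in T\cup\sm$ found at this step, append to the queue, in a fixed order, the vertices of
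$N(\nu)\cap\Lambda$ which have never been in it. Stop when the queue is empty.

Since $f$ lies in $\partial T$ or in a member of $\sm$, some element of $T\cup\sm$ is found. By connectedness all of them are, so the record determines $\Gamma$.

Put $z=u^{2d-8s}$ and $w=uy^{-2}$. Weight a record by a factor $z$ for each examined vertex in $T$, a factor $y$ for each other examined vertex, and a factor
$w^{\abs\Pi}$ for each $\Pi$ found. We claim that the weight is at least $u^{\abs\Gamma}y^{\abs{V(\Gamma)\cap\Lambda}}$. In the general case $y=1$ and this
follows from \eqref{parts}. In the primitive case, an examined vertex outside $T$ is an end of $f$, of an edge of $\partial T$, or of an edge of $\bigcup\sm$.
As $\partial T\subseteq\Gamma\cup\bigcup\sm$, there are at most $\abs{V(\Gamma)\cap\Lambda}+2\sum_{\Pi\in\sm}\abs\Pi$ such vertices, and the claim again follows
from \eqref{parts}.

It remains to bound the total weight of all records. Let $G=1+\xi/\Delta$. We show that for every vertex $x$,
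\begin{equation}(y+zG^\Delta)\prod_{\Pi:\,x\in N(\Pi)}\bigl(1+w^{\abs\Pi}G^{\abs{N(\Pi)}}\bigr)\leq G\,,\label{step}\end{equation}
where the product is over smooth contours. We have $y\leq1-b/\Delta+1/\Delta^2$ and $G^\Delta\leq e^\xi$. Since $a^{1-t}\leq a+t$ for $0\leq t\leq1$, we also have
$z=(a/\Delta)^{1-4s/d}\leq(a+o(1))/\Delta$, uniformly in $a$. Thus
\[y+zG^\Delta\leq1+\frac{ae^\xi-b+o(1)}\Delta\leq1+\frac{\xi-\varepsilon+o(1)}\Delta\,.\]
Next, $w^{\abs\Pi}G^{\abs{N(\Pi)}}\leq v^{\abs\Pi}$ for $v=wG^{2\Delta/d}$, and $v^{2d}\leq e^6/\Delta\leq d^{-2/3}$. If $x\in N(\Pi)$ then $\Pi$ contains one of
the at most $8d^2$ edges of the squares through $x$. By Lemma \ref{smooth}, the product is at most $\exp(8d^{-8})=1+o(1/\Delta)$. This proves \eqref{step}.

Now consider any stage of the exploration, with $j$ vertices in the queue. We claim that the ways to finish within $t$ further steps have total weight at most $G^j$.
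This is clear if $j=0$ or $t=0$. Otherwise, the next step removes one vertex from the queue and adds at most $\abs{N(\nu)}$ vertices for each $\nu$ found. Summing over the
outcomes of this step and using induction on $t$, the total is at most $G^{j-1}$ times the left-hand side of \eqref{step}, as required. Letting $t\to\infty$, the total
weight of all records is at most $G^2\leq2$.\end{proof}

For the lower bounds we count trees and concatenate them as in Klarner \cite{Klarner}. In the primitive case this amounts to the known fact that polycubes have growth rate
$(2e+o(1))d$, due to Barequet, Barequet and Rote \cite{BBR}.
\begin{proof}[Proof of Theorem \ref{growth}]
Apply Lemma \ref{weighted} with $a=(1-\varepsilon)/e$, $b=0$ and $\xi=1$, and let $\Lambda\uparrow\Z^d$. This bounds $a_n$ or $c_n$, according to the case, by
$2(e\Delta/(1-\varepsilon))^{n/2d}$. Since $\varepsilon\in(0,1)$ is arbitrary, the upper bounds follow.

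Define a \textit{step} to be a vector $\pm\mathbf e_i$ with $i<d$ in the primitive case, and $\pm\mathbf e_i\pm\mathbf e_j$ with $i<j<d$ in the general case. There are
$\Delta'=(1-o(1))\Delta$ steps. An \textit{animal} is a finite nonempty set $T\subset\Z^d$ which is connected by steps. In the primitive case $T$ is connected and lies in
a hyperplane, so its complement is connected and $\partial T$ is primitive. In the general case no two vertices of $T$ are adjacent, so $\partial T$ is the union of the
contours $\partial\{x\}$ for $x\in T$. Two of these contain linked edges when their centres differ by a step, so $\partial T$ is a contour. In both cases
$\abs{\partial T}\leq2d\abs T$, and some translate of $\partial T$ contains the prescribed edge. Writing $t_k$ for the number of animals with $k$ vertices up to translation,
it therefore suffices to show that $\limsup_kt_k^{1/k}\geq(e-o(1))\Delta$.

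Fix $k$. Choose a tree on $\{1,\dots,k\}$, orient it away from $1$, and assign steps to its edges so that no coordinate is used twice. There are
$(1-o(1))k^{k-2}\Delta^{k-1}$ ways to do this. Each gives a labelled animal in which two vertices differ by a step only if they are adjacent in the tree. The labelled animal
thus determines all the choices, and $t_k\geq(1-o(1))k^{k-2}\Delta^{k-1}/k!$.

Given $j$ animals with $k$ vertices each, translate them so that the lexicographically last vertex of each is joined to the first vertex of the next by a lexicographically
positive step. The pieces and the joining steps can be read off from the lexicographic order of the union. Hence $t_{jk}\geq t_k^j(\Delta'/2)^{j-1}$, and
\[\limsup_{m\to\infty}t_m^{1/m}\geq(1-o(1))\Bigl(\frac{k^{k-2}}{2\,k!}\Bigr)^{1/k}\Delta\,.\]
The constant tends to $e$ as $k\to\infty$, which completes the proof.\end{proof}

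\section{The low-temperature expansion}\label{expansion}
By Theorem \ref{growth}, the sum of $u^{\abs\Gamma}$ over all contours through an edge diverges unless $u^{2d}=O(d^{-2})$. Primitive contours are less numerous, but a cut can be
divided into primitive contours in many ways. To prove Theorem \ref{zeros} we use a family which contains the primitive contours, and from which each cut selects exactly one member at a given edge.

Fix an edge $f$ and an enumeration of the squares. Let $D\ni f$ be a set of edges, possibly infinite, containing an even number of edges of each square. To \textit{trace} $D$,
start with $R=V(\{f\})$. As long as some square contains an odd number of edges of $D\cap E(R)$, add the vertices of the first such square to $R$. If the procedure stops, it
\textit{returns} $D\cap E(R)$, which is a cut by the parity criterion. Call a cut $\Gamma\ni f$ \textit{traceable} if tracing $\Gamma$ returns $\Gamma$ itself, and write
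$R(\Gamma)$ for the final set $R$ in that case.
\begin{lem}\label{trace}Every returned cut is traceable. If $\Gamma$ is traceable, then tracing $D$ returns $\Gamma$ if and only if $D\cap E(R(\Gamma))=\Gamma$. Moreover
$R(\Gamma)$ is connected and $\abs{R(\Gamma)}\leq2\abs\Gamma$.\end{lem}
\begin{proof}A run which stops at $R$ has inspected only edges of $E(R)$, so it is unchanged if $D$ is replaced by any set having the same intersection with $E(R)$. The returned
cut is such a set, and the first two claims follow.

The square used at any step already has an edge in $E(R)$. So the step adds at most two vertices and keeps $R$ connected. It adds at least one edge to $D\cap E(R)$, since the
number of edges of that square in this set changes from odd to even. Initially there are two vertices and one edge, which gives the ratio bound.\end{proof}

\begin{cor}\label{traceable}For $0<u<1$ we have $\sum_\Gamma\bigl(u(1-\rho(u))^2\bigr)^{\abs\Gamma}\leq2\rho(u)$, where the sum is over all traceable cuts.\end{cor}
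\begin{proof}Apply Theorem \ref{main}, taking $F_\Gamma$ to be the event that all of $R(\Gamma)$ is plus. The FKG inequality and the ratio bound give \eqref{cost} with
$\kappa=(1-\rho(u))^2$. If $\Gamma$ occurs in $\tau$, then $D(\tau)\cap E(R(\Gamma))=\Gamma$, so tracing $D(\tau)$ returns $\Gamma$. This gives \eqref{unique}. It also shows
that one end of $f$ is minus, which has probability at most $2\rho(u)$.\end{proof}
\begin{rem}Every primitive contour containing $f$ is traceable. Taking $u^{2d}=1/4d$, Corollary \ref{traceable} and Lemma \ref{noise} alone give
$\mu_d^{2d}\leq(4e+o(1))d$, which is within a factor $2$ of the truth.\end{rem}

We now use an induction on the volume, following Dobrushin's approach to cluster expansions \cite{Dobrushin}.
\begin{proof}[Proof of Theorem \ref{zeros}]
Let $u\in\mathbb C$ satisfy $\abs u^{2d}\leq e^{-8}/d$, and put $u_1=(1/4d)^{1/2d}$. Lemma \ref{noise} gives $\rho(u_1)\leq1/2d$. Comparing $2d$th powers and using
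$e^{-4}<e^{-2}/4$, we see that $\abs u(1-1/d)^{-2}\leq u_1(1-\rho(u_1))^2$. Hence, for any edge $f$, Corollary \ref{traceable} gives
\begin{equation}\sum_{\Gamma\text{ traceable}}\abs u^{\abs\Gamma}(1-1/d)^{-2\abs\Gamma}\leq1/d\,.\label{small}\end{equation}

Call a finite set \textit{solid} if its complement is connected. Deleting from a solid set a vertex adjacent to its complement leaves a solid set. We prove by induction on
$\abs\Lambda$ that if $\Lambda$ is solid then $Z_\Lambda\neq0$, and
\begin{equation}\abs{Z_\Lambda/Z_{\Lambda\setminus\{x\}}-1}\leq1/d\label{ratio}\end{equation}
for each $x\in\Lambda$ with a neighbour $x'\notin\Lambda$. We have $Z_\varnothing=1$, and for nonempty $\Lambda$ it is enough to prove \eqref{ratio}. Take $f=xx'$.

Suppose that $x\in A\subseteq\Lambda$. Tracing $\partial A$ returns a traceable cut $\Gamma=\partial B\subseteq\partial A$. The complement of $\Lambda$ is infinite and connected
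and spans no edge of $\Gamma$, so $B\subseteq\Lambda$. The set $A'=A\oplus B$ has boundary $\partial A\setminus\Gamma$, which avoids $E(R(\Gamma))$. As $R(\Gamma)$ is connected and
contains $x'\notin A'$, we get $A'\subseteq\Lambda\setminus R(\Gamma)$. Conversely, suppose that $\Gamma=\partial B$ is traceable, $B\subseteq\Lambda$ and
$A'\subseteq\Lambda\setminus R(\Gamma)$. Then $A=A'\oplus B$ satisfies $x\in A\subseteq\Lambda$, and tracing $\partial A$ returns $\Gamma$ by Lemma \ref{trace}. Consequently
\[Z_\Lambda=Z_{\Lambda\setminus\{x\}}+\sum_\Gamma u^{\abs\Gamma}Z_{\Lambda\setminus R(\Gamma)}\,,\]
where the sum is over traceable cuts whose inside lies in $\Lambda$.

Since $R(\Gamma)$ is connected and contains $x$, we can pass from $\Lambda\setminus\{x\}$ to $\Lambda\setminus R(\Gamma)$ by at most $2\abs\Gamma$ deletions, each of a vertex
adjacent to the current complement. By induction, $\abs{Z_{\Lambda\setminus R(\Gamma)}/Z_{\Lambda\setminus\{x\}}}\leq(1-1/d)^{-2\abs\Gamma}$, and \eqref{ratio} follows from \eqref{small}.

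By \eqref{ratio}, the functions $\abs\Lambda^{-1}\log Z_\Lambda$ are analytic and uniformly bounded on the disc $\abs u^{2d}<e^{-8}/d$. Along increasing cubes they converge to the
free energy for real $u>0$. By Vitali's theorem the limit extends analytically to the disc, so its power series converges there.

For the last claim, let $\Lambda=\{1,2,3,4\}^d$ and $r=(3/d)^{1/2d}$, and suppose that $Z_\Lambda$ has no zero with $\abs u\leq r$. Then $g=\log Z_\Lambda$ is analytic near this
disc, with $g(0)=0$. Under $\mathbb P_r$, the probability that $\Lambda$ is all plus, given that its outside neighbours are, is $1/Z_\Lambda(r)$. By the FKG inequality this is at least
$(1-\rho(r))^{\abs\Lambda}$. So Lemma \ref{noise} gives
\[\operatorname{Re}g(u)\leq\log Z_\Lambda(r)\leq(3+o(1))\abs\Lambda/d\qquad\text{for }\abs u\leq r\,.\]
By \eqref{iso}, the only nonempty sets with fewer than $4d$ boundary edges are single vertices and adjacent pairs. The coefficient of $u^{4d-2}$ in $g$ is therefore
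$\abs{E(\Lambda)}=3d\abs\Lambda/4$. The Borel--Carath\'eodory inequality bounds the $n$th coefficient of $g$ by $2r^{-n}\max\operatorname{Re}g$, so
\[\frac{27}{4d}=\frac{3d}4r^{4d}\leq\frac{3d}4r^{4d-2}\leq\frac{6+o(1)}d\,,\]
which is a contradiction.\end{proof}

\section{Percolation of minority spins}\label{minority}
Theorem \ref{growth} and the classical Peierls argument rule out infinite minus clusters when $2du^{2d}\leq1/e-\varepsilon$. To gain the remaining factor $e$, we also take into account
the cost of prescribing the spins next to a contour.
\begin{lem}\label{peierls}Let $\Lambda$ be a box, let $A\subseteq\Lambda$ and put $\Gamma=\partial A$. Under $\mathbb P_{\Lambda,u}$, the probability that $V(\Gamma)\cap A$ is all minus and
$V(\Gamma)\setminus A$ is all plus is at most $u^{\abs\Gamma}(1+u^{2d})^{-\abs{V(\Gamma)\cap\Lambda}}$.\end{lem}
\begin{proof}Reversing the spins in $A$ shows that the probability equals $u^{\abs\Gamma}$ times the probability that $V(\Gamma)$ is all plus. Whatever the other spins are, a vertex of
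$\Lambda$ is plus with conditional probability at most $1/(1+u^{2d})$.\end{proof}

\begin{proof}[Proof of Theorem \ref{spins}]
Put $b=2du^{2d}=2de^{-4\beta d}$. After changing $\varepsilon$, it suffices to treat the cases $b\geq1+\varepsilon$ and $b\leq1-\varepsilon$, where $0<\varepsilon<1$.

Given all other spins, each vertex is minus with probability at least $b/(2d+b)$. So the minus spins dominate independent site percolation with this parameter, as in \cite{ABL}. If
$b\geq1+\varepsilon$, the parameter exceeds the critical probability $(1+o(1))/2d$, and there is almost surely an infinite minus cluster.

Now suppose that $b\leq1-\varepsilon$. Let $\delta=\varepsilon^3/6$, $a=(1+\delta)b\leq1$ and $\xi=\varepsilon$. Then
\[ae^\xi-b=b(e^\varepsilon-1)+\delta be^\varepsilon\leq(1-\varepsilon)(\varepsilon+\varepsilon^2)+3\delta=\xi-\varepsilon^3/2\,.\]
Thus the primitive case of Lemma \ref{weighted} applies, with $\varepsilon^3/2$ in place of $\varepsilon$, with $(1+\delta)^{1/2d}u$ in place of $u$, and with $y=1/(1+u^{2d})$. For every box
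$\Lambda$, edge $f$ and integer $n$ it gives
\begin{equation}\sum_{\Gamma\in\fam(\Lambda,f):\,\abs\Gamma=n}u^n(1+u^{2d})^{-\abs{V(\Gamma)\cap\Lambda}}\leq2(1+\delta)^{-n/2d}\,.\label{tilt}\end{equation}

Consider a configuration which is plus outside $\Lambda$, and in which the minus cluster $K$ of the origin has at least $k\geq1$ vertices. Let $A$ be the union of $K$ and the finite
components of its complement. Then $A\subseteq\Lambda$, and both $A$ and its complement are connected, so $\Gamma=\partial A$ is primitive. The event of Lemma \ref{peierls} holds for $A$.
The size $n$ of $\Gamma$ is at least $2dk^{1-1/d}$ by \eqref{iso}, and $\Gamma$ contains one of the first $n$ edges of the positive first axis. Combining Lemma \ref{peierls} with
\eqref{tilt}, we obtain
\[\prob[\Lambda,u]{\abs K\geq k}\leq\sum_{n\geq2dk^{1-1/d}}2n(1+\delta)^{-n/2d}\,.\]
The event on the left depends on finitely many spins, so the same bound holds for $\mathbb P_u$. The right-hand side tends to $0$ as $k\to\infty$. Hence $K$ is almost surely finite, and by
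translation invariance so is every minus cluster.\end{proof}

\end{document}
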